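\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\bt}{T_{\mathrm{B}}}
\newcommand{\gt}{T_{\mathrm{G}}}
\newtheorem{defi}{Definition}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}

\begin{document}
\title{Infectious Random Walks on Vertex-Transitive Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyze rumor spreading among agents that perform independent random walks on a vertex-transitive graph and talk when they meet. For $2\le m\le n$ agents on any such graph with bounded degree, $n$ nodes and diameter $D$, we show that the broadcasting time (uninformed agents wait) and the gossiping time (all agents move) are both
\[
\tilde\Theta\Bigl(\frac nm+D\sqrt{\frac nm}+\frac{D^2}{m}\Bigr).
\]
Thus, up to polylogarithmic factors, the topology matters only through its size and diameter. On an infinite vertex-transitive graph, we show that every agent learns every rumor once the density of agents exceeds a finite critical value. This value is zero if and only if every bounded harmonic function on the graph is constant.
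\end{abstract}

\section{Introduction}
How does the shape of a network affect the spread of a rumor, or of a virus, among agents that wander through it? Pettarin, Pietracaprina, Pucci and Upfal~\cite{PPPU10} studied two scenarios on the planar grid. We consider them on an arbitrary vertex-transitive graph $G$, that is, a graph which looks the same from every node. In both, $m$ agents start at independent uniform nodes.

\smallskip
\noindent{\bf Broadcasting scenario:} One agent, the source, knows a rumor and walks. Every other agent waits at its home until an informed agent arrives, and then walks too.

\smallskip
\noindent{\bf Gossiping scenario:} Every agent has its own rumor and walks from the start. Agents on the same node pool all they know.

\smallskip
Our first result (Theorems~\ref{th:upper} and~\ref{th:lower}) is that, if $G$ has bounded degree, $n$ nodes and diameter $D$, then both processes end after $\tilde\Theta(\Lambda)$ steps, where
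\[
\Lambda=\frac nm+D\sqrt{\frac nm}+\frac{D^2}{m}.
\]
The three terms reflect three constraints: the source must meet someone, the rumor advances at speed at most about $\sqrt{m/n}$, and at most $m$ diffusing carriers must cover a distance of order $D$. The theorem says that there are no others. On the $d$-dimensional torus it gives $n^2/m$ for $d=1$, $n/\sqrt m$ for $d=2$, and $n/m+n^{1/2+1/d}/\sqrt m$ for $d\ge3$, matching~\cite{PPPU10,LLMSW}. It also shows that static and moving agents are informed equally fast, up to polylogarithmic factors, on every bounded-degree vertex-transitive graph.

On an infinite graph one places a Poisson number of agents, with mean $\rho$, on each node. The Gossiping scenario is then the infection model of Kesten and Sidoravicius~\cite{KS05}, in discrete time, and the first question is whether every agent is ever reached. Our second result (Theorems~\ref{th:infupper} and~\ref{th:inflower}) is that this happens above a finite critical density $\rho_c$, and that
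\[
\rho_c=0\quad\Longleftrightarrow\quad G\text{ has the Liouville property.}
\]
In particular, amenability is not the criterion. On the lamplighter group over $\mathbb Z^3$, which is amenable, a sparse population contains agents that escape a given rumor forever.

Proofs on the grid rely on boxes in which walks mix quickly, and balls in a general graph do not have this property. For finite graphs we replace boxes by expanding sets obtained from an extremal problem. For infinite graphs we erase the names of the agents and study the entropy of one agent given the anonymous traffic. We have not optimized the logarithmic factors, and we do not prove linear speed on infinite graphs.

\subsection{Related work}
The closest results on finite graphs concern grids. The bound $\tilde\Theta(n/\sqrt m)$ of~\cite{PPPU10} was extended to positive transmission radii in~\cite{PPPU11}, and Lam et al.~\cite{LLMSW} treated dimensions $d\ge3$. Gracar and Stauffer~\cite{GS} obtained the exact order on tori at constant density. Cooper, Frieze and Radzik~\cite{CFR} analyzed random regular graphs. For general graphs there are upper bounds in terms of meeting times~\cite{DNS} and mixing times~\cite{CST}, but these lose polynomial factors already on the planar torus.

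On $\mathbb Z^d$, shape theorems are known for the Broadcasting scenario, also called the frog model~\cite{AMP}, and for moving agents~\cite{KS08}. Fukushima and Kubota~\cite{FK} study the speed of the frog model at low density. Spreading among moving agents has also been studied with unequal jump rates~\cite{DS} and on fractal graphs~\cite{DGG}. The closest result to our second one is due to Hermon, Morris, Qin and Sly~\cite{HMQS}. They use the same walks, but link two agents through any chain of meetings, \emph{regardless of their order in time}. They show that all agents on a transitive graph are linked at every density exactly when the graph is amenable. A rumor needs a chronological chain, and this changes the criterion.

Several of our tools are borrowed. Finding an expander by maximizing a penalized density goes back to Koml\'os and Szemer\'edi~\cite{KSz}, and expander decompositions were used for gossip on static networks in~\cite{CHKM}. The second moment method for weighted paths is in the spirit of~\cite{BPP}, and the first moment count of chains follows~\cite{KS05}. The entropy argument adapts that of Kaimanovich and Vershik~\cite{KV}, in the form developed for stationary environments in~\cite{BC,BDKY}. The conditional law to which we apply it is a version of the averaging process~\cite{AL}.

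\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and collects estimates on random walks. Section~\ref{sec:finite} treats finite graphs and Section~\ref{sec:infinite} treats infinite ones.

\section{Preliminaries}\label{sec:prelim}
Let $G=(V,E)$ be connected and vertex-transitive, with degree $\Delta$, distance $d$ and a fixed node $o$. A ball of radius $r$ has $\vol(r)$ nodes. When $G$ is finite, we assume that $\Delta$ is fixed, $n=|V|$ is large and $2\le m\le n$, and we put $\rho=m/n$. Implicit constants, and those denoted by $c$ or $C$, depend only on $\Delta$. Logarithms are natural, and a tilde hides powers of $\log n$.

Time is discrete. To avoid parity effects, walks are lazy: an agent stays put with probability $1/2$ and otherwise moves to a uniform neighbor. Agents on the same node exchange rumors at every time $t\ge0$. We sample the walk of each agent in advance. In the Broadcasting scenario, an agent starts to follow its walk when it is informed.

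\begin{defi}
The broadcasting time $\bt$ and the gossiping time $\gt$ are the numbers of steps needed, in the respective scenarios, for every agent to know every rumor.
\end{defi}

The transition matrix $P$ is symmetric and positive semidefinite. Write
\[
p_t(x,y)=P^t(x,y),\qquad p_t=p_t(o,o),\qquad g_L=\sum_{t=0}^{L-1}p_t .
\]
By positivity and transitivity, $p_t(x,y)\le p_t$, and both $p_t$ and $g_L/L$ are nonincreasing. We use the Carne--Varopoulos bound~\cite[Chapter~13]{LP},
\begin{equation}\label{eq:CV}
p_t(x,y)\le 2e^{-d(x,y)^2/(2t)} .
\end{equation}
We also use the Mecke formula~\cite[Chapter~4]{Last}: the expected sum of a function over tuples of distinct points of a Poisson process is obtained by adding the tuple to the process and integrating it against the intensity.

In the next four lemmas $G$ is finite. Call a walk $W$ \emph{regular} if $d(W_t,W_{t+u})\le7\sqrt{u\log n}$ for all $t,u\le n^4$.

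\begin{lemm}\label{le:regular}
With probability at least $1-n^{-10}$, the walks of all agents are regular.
\end{lemm}
\begin{proof}
By~\eqref{eq:CV}, the condition fails for a given agent and given $t,u$ with probability at most $2n\cdot n^{-49/2}$. There are $O(n^9)$ choices.
\end{proof}

\begin{lemm}\label{le:meet}
Let $W$ be a walk, started at $x$ under $\Pr_x$.
\begin{enumerate}
\item For any nodes $v_1,\dots,v_L$, we have $\sum_x\Pr_x(W_u=v_u\text{ for some }1\le u\le L)\ge L/(2g_L)$.
\item With probability at least $1/2$, the set $\{W_1,\dots,W_L\}$ has at least $L/(4g_L)$ elements.
\end{enumerate}
\end{lemm}
\begin{proof}
For all nodes $v,v'$ and times $u,u'$,
\begin{equation}\label{eq:two}
\sum_x\Pr\nolimits_x(W_u=v,\ W_{u'}=v')=p_{|u-u'|}(v,v')\le p_{|u-u'|},
\end{equation}
and $\sum_{u,u'=1}^Lp_{|u-u'|}\le2Lg_L$. Thus the number $N$ of times $u$ with $W_u=v_u$ satisfies $\sum_x\E_xN=L$ and $\sum_x\E_xN^2\le2Lg_L$. The Cauchy--Schwarz inequality gives Part~1.

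The number of pairs $(u,u')$ with $W_u=W_{u'}$ has mean at most $2Lg_L$, so it is at most $4Lg_L$ with probability at least $1/2$. It is also at least $L^2$ divided by the number of visited nodes. This gives Part~2.
\end{proof}

Let $\Dir(f)=\langle f,(I-P)f\rangle$, where inner products and norms refer to counting measure. The next two lemmas use a standard averaging argument; compare~\cite{CSC}.

\begin{lemm}\label{le:poinc}
If $\gamma$ is a uniformly random automorphism of $G$, then for all $f:V\to\mathbb R$ and $x,y\in V$,
\[
\E\bigl(f(\gamma x)-f(\gamma y)\bigr)^2\le 4\Delta\, d(x,y)^2\,\Dir(f)/n .
\]
\end{lemm}
\begin{proof}
The sum of $(f(v)-f(v'))^2$ over ordered pairs of neighbors is $4\Delta\Dir(f)$. If $x,y$ are neighbors, then $(\gamma x,\gamma y)$ equals any given pair with probability at most $1/n$, which proves the claim. In general, apply the triangle inequality in $L^2$ along a geodesic.
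\end{proof}

We need one geometric fact, the linear case of a theorem of Tessera and Tointon on the persistence of polynomial growth (\cite{TT24}; see also~\cite{TT21}): \emph{there are absolute constants $\epsilon,C>0$ such that, if a connected vertex-transitive graph has $\vol(r)\le\epsilon r^2$ for some integer $r\ge1$, then $\vol(R)\le C(R/r)\vol(r)$ for all $R\ge r$.} Taking $R=D$ when $r\le D$, we get
\begin{equation}\label{eq:vol}
\vol(r)\ge c\min\{r^2,\ rn/D,\ n\}\qquad(r\ge1).
\end{equation}

\begin{lemm}\label{le:green}
For $t\ge CD^2\log n$ and all $x,y$, we have $p_t(x,y)\ge1/(2n)$. For $1\le L\le n^4$,
\[
\frac{g_L}{L}\le C\Bigl(\frac{\log^2n}{L}+\frac Dn\sqrt{\frac{\log n}{L}}+\frac1n\Bigr).
\]
\end{lemm}
\begin{proof}
Averaging Lemma~\ref{le:poinc} over all pairs $x,y$ shows that $P$ has spectral gap at least $1/(2\Delta D^2)$. This gives the first claim.

Let $A_rf(x)$ be the average of $f$ over the ball of radius $r\ge1$ around $x$. Averaging Lemma~\ref{le:poinc} over pairs within distance $r$ and using Jensen's inequality gives $\|f-A_rf\|^2\le4\Delta r^2\Dir(f)$. Take $f=p_t(o,\cdot)$. Then $\|f\|^2=p_{2t}$, $\|A_rf\|^2\le1/\vol(r)$ and $\Dir(f)\le p_{2t}-p_{2t+2}$. Hence
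\[
p_{2t}-\frac2{\vol(r)}\le8\Delta r^2(p_{2t}-p_{2t+2}),
\]
and by induction $p_{2t}\le2/\vol(r)+e^{-t/(8\Delta r^2)}$. So $p_t\le3/\vol(r)$ whenever $t\ge Cr^2\log n$. By~\eqref{eq:vol},
\[
p_t\le C\Bigl(\frac{\log n}t+\frac Dn\sqrt{\frac{\log n}t}+\frac1n\Bigr)\qquad(t\ge1),
\]
the bound being trivial for $t=O(\log n)$. Now sum over $t<L$.
\end{proof}

The last lemma holds in both scenarios on a finite graph. It also holds on an infinite graph when a source is added to a Poisson population of walking agents with density $\rho$.

\begin{lemm}\label{le:chains}
If a rumor starts at $x$, the probability that an agent who knows it is at $z$ at time $t$ is at most $(1+\rho)^tp_t(x,z)$.
\end{lemm}
\begin{proof}
Whenever the rumor is at a node, that node holds the source or an agent informed earlier. Tracing backwards, we find distinct agents $a_0,\dots,a_j$, with $a_0$ the source, and times $0\le t_1<\dots<t_j<t$, such that $a_i$ is first informed at time $t_i$ by $a_{i-1}$, and $a_j$ is at $z$ at time $t$. We call this a \emph{chain of carriers}.

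Fix $j$ and the times. The expected number of new agents at a given node at time $t_i$ (or, in the Broadcasting scenario, with their home there) is at most $\rho$. Each continues from there by an independent walk. Hence the expected number of tuples whose walks fit together in this way is at most $\rho^jp_t(x,z)$. Summing over the $\binom tj$ choices of times and over $j$ proves the claim.
\end{proof}

\section{Finite graphs}\label{sec:finite}
We treat the two scenarios together.

\subsection{An upper bound on the broadcasting and gossiping times}
Put $\tau=n/m+(D/m)^2$. We show that a rumor can hop from any agent $a$ to any agent $b$ at distance about $\sqrt\tau$ in time $\tilde O(\tau)$. A hop has three phases.
\begin{description}
\item[Phase I] (\emph{Entry}) Agent $a$ informs a first helper.
\item[Phase II] (\emph{Relay}) The rumor passes through polylogarithmically many helpers, each from a different part of the population.
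\item[Phase III] (\emph{Exit}) The last helper informs $b$.
\end{description}
We begin with Phase~II, which is the main step. Fix an integer $L\ge1$.

\begin{defi}[Relay]
A relay $\xi$ with anchor $z\in V$ consists of two independent paths $\xi^+,\xi^-$ of length $L$ starting at $z$. The outgoing path $\xi^+$ is a random walk. The incoming path $\xi^-$ is a random walk in the Gossiping scenario and is constant in the Broadcasting scenario. The link from $\xi$ to $\zeta$ has weight
\[
w(\xi,\zeta)=\frac1L\,\bigl|\{1\le u\le L:\ \xi^+(u)=\zeta^-(L-u)\}\bigr| .
\]
\end{defi}

In the Gossiping scenario, a relay describes an agent around an \emph{anchor time}: $\xi^+$ is its future and $\xi^-$ is its past read backwards. If the anchor time of $\zeta$ is $L$ steps after that of $\xi$, then $w(\xi,\zeta)>0$ implies that the two agents meet between these times. In the Broadcasting scenario, the anchor is the agent's home and $\xi^+$ is the start of its walk. There $w(\xi,\zeta)>0$ implies that $\zeta$ is informed at most $L$ steps after $\xi$.

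For independent relays with anchors $z,z'$, the mean link weight is $J(z,z')$, where
\[
J=P^L\quad\text{(Gossiping)},\qquad J=\frac1L\sum_{u=1}^LP^u\quad\text{(Broadcasting)}.
\]
In both cases $J$ is symmetric, stochastic, positive semidefinite and invariant under automorphisms. A set in an argument of $J$ means that we sum over it. The next lemma provides our substitute for a box.

\begin{lemm}\label{le:cell}
There is an integer $s=\Theta(\log^3n)$, depending only on $n$, with the following property. If $L\ge200\Delta\,d(x,y)^2$, then some $F\subseteq V$ satisfies:
\begin{enumerate}
\item $J(z,F)\ge1/3$ for all $z\in F$, and $J(x,F),J(y,F)\ge1/6$;
\item with $\mu=J(F,F)$, $\theta(z)=1/J(z,F)$ and the stochastic matrix $Q(z,z')=\theta(z)J(z,z')$ on $F$,
\[
\frac1{2\mu}\le Q^j(z,z')\,\theta(z')\le\frac2\mu\qquad\text{for all }z,z'\in F,\ j\ge s .
\]
\end{enumerate}
\end{lemm}
\begin{proof}
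Let $\delta=1/(3\log n)$, and choose a nonempty set $F$ that maximizes
\[
\Phi(F)=\frac{J(F,F)}{|F|}-\delta\log|F| .
\]
Then $\mu/|F|\ge\Phi(F)\ge\Phi(V)=2/3$. By maximality, every nonempty $S\subseteq F$ satisfies
\begin{equation}\label{eq:max}
J(S,S)\le|S|\Bigl(\frac{\mu}{|F|}-\delta\log\frac{|F|}{|S|}\Bigr).
\end{equation}
So deleting a node $z$ from $F$ lowers $J(F,F)$ by at least $\mu/|F|$. It lowers it by at most $2J(z,F)$, whence $J(z,F)\ge1/3$.

If $F$ is split into nonempty sets $S,S'$, then~\eqref{eq:max} gives
\[
2J(S,S')=\mu-J(S,S)-J(S',S')\ge\delta(\log2)\min\{|S|,|S'|\}.
\]
The chain $Q$ is reversible for $\pi(z)=J(z,F)/\mu$, and $J(z,F)\le1$, so its conductance is at least $c\delta$. By Cheeger's inequality~\cite[Chapter~13]{LPW}, its spectral gap is at least $c\delta^2$. Its eigenvalues are nonnegative, since the restriction of $J$ to $F$ is positive semidefinite. As $\pi\ge1/(3n)$, we get
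\[
\bigl|Q^j(z,z')/\pi(z')-1\bigr|\le3ne^{-c\delta^2j},
\]
which proves Part~2.

It remains to move $F$ close to $x$ and $y$. Let $\psi(z)=J(z,F)$. For $\sigma\in[0,1]$ we have $(1-\sigma)\sigma^L\le(1-\sigma)L^{-1}\sum_{u=1}^L\sigma^u\le1/L$, so the spectral theorem gives $\Dir(\psi)\le|F|/L$. By Lemma~\ref{le:poinc},
\[
\E\bigl(\psi(\gamma x)-\psi(\gamma y)\bigr)^2\le\frac{|F|}{50n}<\frac1{36}\Pr(\gamma x\in F).
\]
Hence some automorphism $\gamma$ has $\gamma x\in F$ and $\psi(\gamma y)\ge\psi(\gamma x)-1/6\ge1/6$. Replace $F$ by $\gamma^{-1}F$.
\end{proof}

From now on, let $k=(s+1)\lceil3\log n+1\rceil=\Theta(\log^4n)$.

\begin{lemm}\label{le:relay}
Let $\xi_0$ and $\xi_{k+1}$ be relays with anchors $x$ and $y$. For $1\le j\le k$, let layer $j$ be a Poisson process of relays with $\lambda$ anchors per node on average. Assume that all these objects are independent, and that
\[
L\ge200\Delta\,d(x,y)^2,\qquad \lambda L/g_L\ge162k .
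\]
Then, with probability at least an absolute constant $c_1>0$, one can choose a relay $\xi_j$ in each layer so that $w(\xi_j,\xi_{j+1})>0$ for all $0\le j\le k$.
\end{lemm}
\begin{proof}
Take $F,\mu,\theta,Q$ from Lemma~\ref{le:cell}, and note that $\theta\le3$. Define
\[
Z=\lambda^{-k}\sum_{\xi_1,\dots,\xi_k}\ \prod_{j=1}^k\theta(z_j)\prod_{j=0}^kw(\xi_j,\xi_{j+1}),
\]
where $\xi_j$ runs over the relays of layer $j$ whose anchor $z_j$ is in $F$. We bound $\Pr(Z>0)$ from below by $(\E Z)^2/\E Z^2$. Different links use different paths, so they are independent given the anchors. Therefore
\[
\E Z=\sum_{z,z'\in F}J(x,z)\,Q^{k-1}(z,z')\,\theta(z')\,J(z',y)\ge\frac1{72\mu}.
\]

Expand $Z^2$ as a sum over two sequences $(\xi_j)$ and $(\xi'_j)$. Call layer $j$ \emph{shared} if $\xi_j=\xi_j'$; the end layers $0$ and $k+1$ are always shared. Let $S\subseteq\{1,\dots,k\}$ be the set of the other shared layers. By the Mecke formula, $\E Z^2=\sum_SM_S$, where
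\[
M_S=\lambda^{-|S|}\sum_{(z_j,z'_j)}\ \prod_{j=1}^k\theta(z_j)\theta(z'_j)\prod_{j=0}^kK_j,
\qquad K_j=\E\bigl[w(\xi_j,\xi_{j+1})\,w(\xi'_j,\xi'_{j+1})\bigr].
\]
Here the anchors of layers $1,\dots,k$ range over $F$, with $z_j=z'_j$ for $j\in S$. In $K_j$ the anchors are fixed, and the two relays of a layer are equal if it is shared and independent otherwise.

Suppose that we sum $K_j$ over the anchors of one of its two layers, keeping those of the other fixed. We claim that the result is at most
\begin{equation}\label{eq:sum}
1\ \text{ if the summed layer is not shared},\qquad 2g_L/L\ \text{ if it is shared}.
\end{equation}
To see this, condition on the paths of the other layer. The mean weight of a link, summed over the anchor of one of its relays in all of $V$, equals $1$. This gives the first bound. If the summed layer is shared and its relevant path is a walk, then~\eqref{eq:two} gives the bound $L^{-2}\sum_{u,u'}p_{|u-u'|}\le2g_L/L$. The remaining case is a shared constant path. Then, without conditioning, the sum is at most $L^{-2}\sum_{u,u'}\Pr(W_u=W'_{u'})$, where $W,W'$ are the outgoing walks of layer $j$. These walks are equal or independent, and in both cases each probability is at most $p_{|u-u'|}$. This proves~\eqref{eq:sum}.

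Put $\beta=162g_L/(\lambda L)\le1/k$. We distinguish two kinds of sets $S$.

\emph{Case 1: there are $s+1$ consecutive unshared layers $i,\dots,i+s$.} Collect the links between these layers and all their factors $\theta$, and sum over the anchors of layers $i+1,\dots,i+s-1$. The result is
\[
Q^s(z_i,z_{i+s})\theta(z_{i+s})\cdot Q^s(z'_i,z'_{i+s})\theta(z'_{i+s})\le4/\mu^2 .
\]
After this bound, the sum splits into a left and a right part. On the left, sum over layers $i,i-1,\dots,1$ in this order. When summing over layer $j+1$, use the factor $\theta(z_j)\theta(z'_j)K_j$, with no $\theta$ if $j=0$. If neither $j$ nor $j+1$ is shared, this factor is $Q(z_j,z_{j+1})Q(z'_j,z'_{j+1})$ and sums to exactly $1$. Otherwise it sums to at most $9$ times the bound in~\eqref{eq:sum}. Treat the right part symmetrically, summing over layers $i+s,\dots,k$ in this order. At most $2|S|+2$ links touch a shared layer, and each layer in $S$ is summed once. Hence
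\[
M_S\le\frac4{\mu^2}\,9^{2|S|+2}\Bigl(\frac{2g_L}{\lambda L}\Bigr)^{|S|}=\frac{324}{\mu^2}\,\beta^{|S|}.
\]

\emph{Case 2: there is no such run.} Then $(|S|+1)(s+1)\ge k$, so $|S|\ge3\log n$. Bound $\theta(z_k)\theta(z'_k)K_k$ by $9$, and sum over layers $k,\dots,1$ as above. This gives
\[
M_S\le81\beta^{|S|}\le81n^{-2}(2\beta)^{|S|}.
\]

Since $\mu\le n$, the two cases give $\E Z^2\le324\mu^{-2}(1+2\beta)^k\le324e^2\mu^{-2}$. The lemma follows.
\end{proof}

We now add Phases~I and~III and amplify the probability. Assume that $m\ge\log^{10}n$, and set
\begin{gather*}
L_1=\lceil\tau\log^{20}n\rceil,\qquad L_2=L_1\lceil\log^2n\rceil,\qquad r=\bigl\lceil7\sqrt{L_2\log n}\,\bigr\rceil,\\
L=200\Delta(7r)^2,\qquad T_1=2L_2+(k+1)L .
\end{gather*}
Let $N=\lceil10c_1^{-1}\log n\rceil$ and $\lambda=\rho/(2N(k+2))=\Theta(\rho/\log^5n)$. Lemma~\ref{le:green} gives $g_{L_1}/L_1=O(\rho/\log^{19/2}n)$. Thus, for large $n$,
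\begin{equation}\label{eq:enough}
\lambda L/g_L\ \ge\ \lambda L_2/g_{L_2}\ \ge\ \lambda L_1/g_{L_1}\ \ge\ 162k .
\end{equation}
By the \emph{location} of an agent at time $t$ we mean its current node in the Gossiping scenario, and its home in the Broadcasting scenario.

\begin{lemm}\label{le:hop}
Fix distinct agents $a,b$ and a time $t\le n^3$. The following holds with probability $1-O(n^{-10})$. If the location of $a$ at time $t$ is within distance $3r$ of the location of $b$ at time $t+T_1$, then every rumor known to $a$ at time $t$ is known to $b$ at time $t+T_1$.
\end{lemm}
\begin{proof}
Couple the other $m-2$ agents with a Poisson population of mean size $m/2$, independent of $a$ and $b$, so that they contain it except with probability $e^{-cm}$. Split this population at random into $N$ teams, each with layers $0,\dots,k+1$. All layers are independent Poisson populations of density $\lambda$. In the Gossiping scenario, layer $j$ has anchor time $t+L_2+jL$. By stationarity and reversibility, layers $1,\dots,k$ are Poisson processes of relays. The same is immediate in the Broadcasting scenario. Condition on the walks of $a$ and $b$.

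\emph{Entry.} In the Gossiping scenario, consider the agents of layer $0$ of a team that meet $a$ during $(t,t+L_2]$. Their number is Poisson with mean at least $k$, by Lemma~\ref{le:meet}(1) and~\eqref{eq:enough}. In the Broadcasting scenario, consider those whose homes are visited in the first $L_2$ steps of the walk of $a$. Apply Lemma~\ref{le:meet}(2) to $\lceil\log^2n\rceil$ consecutive blocks. Except with probability $2^{-\log^2n}$, these steps visit at least $L_1/(4g_{L_1})$ nodes, and then the mean is again at least $k$. Choose one such agent at random. The choice does not involve its outgoing path, which is therefore still a random walk.

\emph{Exit.} Consider the agents of layer $k+1$ that meet $b$ during $(t+T_1-L_2,t+T_1]$ or, in the Broadcasting scenario, whose walks visit the home of $b$ within $L_2$ steps. By Lemma~\ref{le:meet}(1), their number is Poisson with mean at least $k$. Choose one at random. Given its anchor, its incoming path is independent of the choice.

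\emph{Relay.} Apart from the exceptional events above, all $2N$ choices are possible except with probability $2Ne^{-k}$. If all walks are regular and the locations of $a$ and $b$ are as in the statement, then the two chosen anchors of each team are within distance $2r+3r+2r=7r$. Given anchors with this property, the teams are independent and Lemma~\ref{le:relay} applies to each. They all fail with probability at most $(1-c_1)^N\le n^{-10}$. A successful team carries the rumors from $a$ to $b$ within $T_1$ steps. Lemma~\ref{le:regular} completes the proof.
\end{proof}

Hopping along a geodesic gives the upper bound.

\begin{theo}\label{th:upper}
On every connected vertex-transitive graph with degree $\Delta$, $n$ nodes and diameter $D$, and for all $2\le m\le n$, each of $\bt$ and $\gt$ is, with probability $1-O(1/n)$,
\[
O\Bigl(\Bigl(\frac nm+D\sqrt{\frac nm}+\frac{D^2}m\Bigr)\log^{27}n\Bigr).
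\]
\end{theo}
\begin{proof}
Suppose first that $m\ge\log^{10}n$, and let $M=\lceil D/r\rceil$. Since $r^2=\Theta(\tau\log^{23}n)$ and $\tau+D\sqrt\tau\le2\Lambda$,
\[
MT_1=O\bigl(k(r^2+Dr)\bigr)=O(\Lambda\log^{27}n),
\]
which is at most $n^3$ for large $n$. With probability $1-O(1/n)$, all walks are regular and the conclusion of Lemma~\ref{le:hop} holds for all pairs of agents and all times $iT_1$ with $0\le i\le M$.

We may also assume that, at each of these times, every node $v$ is within distance $r$ of the location of some agent. Indeed, by Lemma~\ref{le:meet}(1), the probability that no agent's walk reaches $v$ within $L_2$ steps from its location is at most $\exp(-\rho L_2/(2g_{L_2}))\le e^{-k}$. A regular walk travels at most $r$ in that time.

Given agents $a$ and $b$, take a geodesic from the location of $a$ at time $0$ to that of $b$ at time $MT_1$. Mark nodes $v_0,\dots,v_M$ on it, from the first to the last, with $d(v_i,v_{i+1})\le r$. Choose agents $a_0=a,a_1,\dots,a_M=b$ so that the location of $a_i$ at time $iT_1$ is within distance $r$ of $v_i$. By induction, $a_i$ knows at time $iT_1$ whatever $a$ knew initially. This proves the bound.

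Now let $m<\log^{10}n$, and put $L_0=\lceil n+CD^2\log n\rceil$. Fix the trajectory of a target, which may be constant. By Lemmas~\ref{le:meet}(1) and~\ref{le:green}, a walk from any node meets it within $2L_0$ steps with probability at least $L_0/(4ng_{L_0})\ge c/\log^2n$. So, with probability $1-O(1/n)$, all pairs of agents meet (respectively, the source visits all homes) within $O(L_0\log^3n)=O(\Lambda\log^{14}n)$ steps.
\end{proof}

\subsection{A lower bound on the broadcasting and gossiping times}
Each term of $\Lambda$ comes from a separate obstruction.

\begin{theo}\label{th:lower}
In the setting of Theorem~\ref{th:upper}, each of $\bt$ and $\gt$ is, with probability $1-O(1/\log n)$,
\[
\Omega\Bigl(\Bigl(\frac nm+D\sqrt{\frac nm}+\frac{D^2}m\Bigr)\Big/\log^4n\Bigr).
\]
\end{theo}
\begin{proof}
Let $T$ be either time. We follow one rumor, and assume by transitivity that it starts at $o$.

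\emph{First term.} The source meets another agent by time $t$ with probability at most $(t+1)\rho$, and $\Pr(T=0)\le1/n$. Hence $T\ge1/(\rho\log n)$ with the required probability.

For the other two terms, put $R=D/\log n$. For an integer $j\ge1$, a geodesic of length $D$ carries the centers of at least $D/(3j)$ disjoint balls of radius $j$. Hence $\vol(R)\le\max\{1,3n/\log n\}$. Fix a second agent and a time $t$. If $T\le t$, then by time $t$ the rumor has visited the location of this agent at time $\lfloor t\rfloor$, which is a uniform node. So it suffices to show that the rumor is unlikely to travel farther than $R$ by time $t$.

\emph{Second term.} We may assume that $D\sqrt\rho\ge1$, since otherwise the first term is larger. Let $t=D/(\sqrt\rho\log^4n)$. By Lemma~\ref{le:chains} and~\eqref{eq:CV}, the rumor travels farther than $R$ by time $t$ with probability at most
\[
2nt\exp\Bigl(\rho t-\frac{R^2}{2t}\Bigr)
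=2nt\exp\Bigl(-D\sqrt\rho\,\Bigl(\frac{\log^2n}2-\frac1{\log^4n}\Bigr)\Bigr)=O(1/n).
\]

\emph{Third term.} Let $t=D^2/(50m\log^3n)$, and assume that all walks are regular. A chain of carriers ending by time $t$ has at most $m$ members. If they carry the rumor for $u_0,u_1,\dots$ steps, then by Cauchy--Schwarz it travels at most
\[
\sum_i7\sqrt{u_i\log n}\le7\sqrt{mt\log n}<R.\qedhere
\]
\end{proof}

\section{Infinite graphs}\label{sec:infinite}
Now let $G$ be infinite, and consider the Gossiping scenario with independent Poisson($\rho$) numbers of agents on the nodes. This distribution is preserved by the walks. We say that gossiping \emph{completes} if every agent eventually learns every rumor.

Add two agents, $a$ at $x$ and $b$ at $y$. Let $q_t(x,y)$ be the probability that $b$ does not know the rumor of $a$ at time $t$, and let $q(x,y)=\lim_tq_t(x,y)$.

\begin{lemm}\label{le:critical}
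Gossiping completes with probability $1$ if $q\equiv0$, and with probability $0$ otherwise. There is a critical density $\rho_c\in[0,\infty]$ such that the first case holds for $\rho>\rho_c$ and the second for $0<\rho<\rho_c$.
\end{lemm}
\begin{proof}
By the Mecke formula, the expected number of ordered pairs of agents that start at $x$ and $y$ and fail to communicate is $\rho^2q(x,y)$. So completion is almost sure exactly when $q\equiv0$. Completion is invariant under automorphisms. Approximating it by an event that depends on the agents from a finite set, and moving that set far away, shows that it is independent of itself. Its probability is therefore $0$ or $1$. Finally, $q$ is nonincreasing in $\rho$.
\end{proof}

Let $H_t$ be the Shannon entropy of $p_t(o,\cdot)$. We use the following classical facts (\cite{KV}; see \cite[Chapter~14]{LP} for transitive graphs). The limit $h=\lim H_t/t$ exists, and a walk $W$ satisfies
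\begin{equation}\label{eq:shannon}
-t^{-1}\log p_t(W_0,W_t)\to h\quad\text{almost surely}.
\end{equation}
Moreover, $h=0$ if and only if $G$ is \emph{Liouville}, meaning that all bounded harmonic functions on $G$ are constant.

\subsection{One agent in anonymous traffic}
Consider the Poisson population together with finitely many added agents. Let $\omega_t(z,z')$ be the number of agents that go from $z$ to $z'$ between times $t$ and $t+1$, where $z'=z$ is allowed. The \emph{traffic} $\omega=(\omega_t)_{t\ge0}$ records all moves but no names. For a node $z$ that is occupied at time $t$, put
\[
\nu_t(z,z')=\frac{\omega_t(z,z')}{\sum_v\omega_t(z,v)},
\]
and let $\nu_{u,t}=\nu_u\nu_{u+1}\cdots\nu_{t-1}$. We write $\|\cdot\|_{\mathrm{TV}}$ for total variation distance.

\begin{lemm}\label{le:traffic}
Given $\omega$, the trajectory of each added agent is a Markov chain with transition matrices $\nu_0,\nu_1,\dots$. Moreover, with added agents at $x$ and $y$,
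\[
q_t(x,y)\le\E\,\|\nu_{0,t}(x,\cdot)-\nu_{0,t}(y,\cdot)\|_{\mathrm{TV}} .
\]
\end{lemm}
\begin{proof}
Given all trajectories up to time $t$, the law of $\omega_t$ depends only on the numbers of agents on the nodes. Given also $\omega_t$, the moves out of each node are assigned to its agents uniformly at random. So we can generate the process by first sampling the whole traffic, and then making these assignments independently. This proves the first claim.

If $\nu_{0,t}(x,z)>0$, there is a path from $x$ at time $0$ to $z$ at time $t$, each step of which is made by some agent. The rumor of $a$ follows this path. So $b$ can be uninformed at time $t$ only if it is outside the support of $\nu_{0,t}(x,\cdot)$. Its position has conditional law $\nu_{0,t}(y,\cdot)$, which gives the bound.
\end{proof}

\begin{lemm}\label{le:entropy}
For all $1\le u\le t$,
\[
\sum_{x,y}p_u(o,x)\,p_u(o,y)\,q_{t-u}(x,y)\le\sqrt{2\Bigl(1+\frac1\rho\Bigr)\frac{uH_t}t}\,.
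\]
\end{lemm}
\begin{proof}
First add a single agent at $o$, with trajectory $X$. Consider the conditional entropy $\hat H_t=H(X_t\mid\omega)$, so that $\hat H_0=0$ and $\hat H_t\le H_t$. Given $X_u=x$, the system from time $u$ on is a Poisson population with one agent added at $x$. By Lemma~\ref{le:traffic} and transitivity, $H(X_t\mid X_u,\omega)=\hat H_{t-u}$. The conditional mutual information is therefore
\[
I(X_u;X_t\mid\omega)=\hat H_t-\hat H_{t-u}.
\]
Since $X$ is Markov given $\omega$, the left side is nonincreasing in $t$. The case $u=1$ shows that $\hat H$ is concave. Hence $I(X_u;X_t\mid\omega)\le u\hat H_t/t\le uH_t/t$.

Put $\delta(z)=\|\nu_{u,t}(z,\cdot)-\nu_{0,t}(o,\cdot)\|_{\mathrm{TV}}$. The mutual information above is the expected relative entropy of $\nu_{u,t}(X_u,\cdot)$ with respect to $\nu_{0,t}(o,\cdot)$. So Pinsker's inequality gives
\[
\E\,\delta(X_u)^2\le uH_t/(2t).
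\]

Now add a second agent at $o$, with trajectory $Y$, and write $\E'$ for expectation in this system. By the Mecke formula, the new law of $(\omega,X)$ has density $N_o/\rho$ with respect to the old one, where $N_o$ is the number of Poisson agents starting at $o$. Since $\E(N_o/\rho)^2=1+1/\rho$, the Cauchy--Schwarz inequality gives
\[
\E'\delta(X_u)\le\sqrt{(1+1/\rho)\,uH_t/(2t)} .
\]
By symmetry the same bound holds for $Y_u$. Hence
\[
\E'\,\|\nu_{u,t}(X_u,\cdot)-\nu_{u,t}(Y_u,\cdot)\|_{\mathrm{TV}}\le\sqrt{2(1+1/\rho)\,uH_t/t}\,.
\]
Given $(X_u,Y_u)=(x,y)$, the trajectories from time $u$ on are those of a Poisson population with agents added at $x$ and $y$. Apply Lemma~\ref{le:traffic} to that system.
\end{proof}

\subsection{An upper bound on the critical density}
Lemma~\ref{le:entropy} will settle the case $h=0$. If $h>0$, then $G$ grows exponentially, because $H_t\le\log\vol(t)$. By a theorem of Varopoulos~\cite[Section~14]{Woess}, a transitive graph whose balls grow at least like $r^5$ has $p_t=O(t^{-5/2})$, with a constant depending on the graph. So in this case
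\[
\kappa=\sum_{t\ge0}(2t+1)p_t<\infty .
\]

\begin{lemm}\label{le:dense}
Suppose that $\kappa<\infty$, and that the initial numbers of agents on the nodes are independent Poisson variables with means at least $\lambda=300\Delta\kappa$. Let $t\ge6$ and $d(x,y)\le2t/3$. With probability at least $1/2$, there is a path from $x$ at time $0$ to $y$ at time $t$, each step of which is made by some agent.
\end{lemm}
\begin{proof}
By thinning, we may assume that all means equal $\lambda$. Choose a path $x=v_0,\dots,v_j=y$ in $G$ with $t/3\le j\le2t/3$ that consists of at most three geodesics. If $d(x,y)<t/3$, this is done by first going out and back along a geodesic.

Orient the edges of the lattice rectangle $[0,j]\times[0,t-j]$ east and north. The point $(i,i')$ stands for the node $v_i$ at time $i+i'$. Its eastward edge is \emph{open} if some agent moves from $v_i$ to $v_{i+1}$ at that time, and its northward edge is open if some agent stays at $v_i$. We need an open oriented path from the southwest corner to the northeast corner.

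Fix a set of $\ell$ edges, and let $U$ be the number of them opened by one walk. Then $\sum_z\E_zU\ge\ell/(2\Delta)$. A ball of radius $u$ contains $v_i$ for at most $3(2u+1)$ indices $i$. So, given that the walk opens a particular edge, it opens on average at most $3+3\kappa\le6\kappa$ edges at that time or later. Thus $\sum_z\E_zU^2\le12\kappa\sum_z\E_zU$, and Cauchy--Schwarz gives $\sum_z\Pr_z(U>0)\ge\ell/(24\Delta\kappa)$. All $\ell$ edges are therefore closed with probability at most $e^{-\lambda\ell/(24\Delta\kappa)}\le e^{-12\ell}$.

If there is no open path, a self-avoiding dual path runs from the west or north side to the south or east side, with points reachable from the southwest corner on its right and unreachable points on its left. Each of its southward and eastward steps crosses a closed edge. Let its length be $\ell$.

If it runs from west to south, or from north to east, then at least half of its steps go south or east, and it starts within distance $\ell$ of the southwest or northeast corner. Otherwise it joins opposite sides, so $\ell\ge t/3$. As the side lengths differ by a factor of at most $2$, at least a third of its steps then go south or east. In all, there are at most $3\ell$ possible starting points for a given $\ell$. The probability of failure is thus at most
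\[
\sum_{\ell\ge1}3\ell\cdot3^\ell e^{-4\ell}<1/2.\qedhere
\]
\end{proof}

\begin{theo}\label{th:infupper}
Every infinite connected vertex-transitive graph of finite degree has $\rho_c<\infty$. If the graph is Liouville, then $\rho_c=0$.
\end{theo}
\begin{proof}
Let $h=0$ and $\rho>0$. Given $x,y$, choose $u\ge1$ with $p_u(o,x)p_u(o,y)>0$, and let $t\to\infty$ in Lemma~\ref{le:entropy}. This gives $q(x,y)=0$, so $\rho_c=0$.

Let $h>0$ and $\rho\ge600\Delta\kappa$. Condition on the trajectories $X,Y$ of the added agents $a,b$. Since $Y$ is lazy, we may assume that $\limsup_td(o,Y_t)/t\le1/2$. Let $\mathcal F_R$ be generated by the trajectories of the Poisson agents that start within distance $R$ of $o$. At time $u$, the remaining agents form an independent Poisson population with means at least $\rho(1-\vol(R)p_u)$. Fix $u$ so large that this is at least $\rho/2$, and then fix $t\ge6$ with $d(X_u,Y_{u+t})\le2t/3$. Applying Lemma~\ref{le:dense} from time $u$ gives
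\[
\Pr(b\text{ never learns the rumor of }a\mid\mathcal F_R)\le1/2 .
\]
As $R\to\infty$, the left side converges almost surely to the indicator of the event, by L\'evy's zero--one law. So the event has probability zero, and $q\equiv0$.
\end{proof}

\subsection{A lower bound on the critical density}
When $h>0$, the number of likely positions of an agent grows faster than a sparse population can produce carriers.

\begin{theo}\label{th:inflower}
If $\rho<e^h-1$, then $q(x,y)\to1$ as $d(x,y)\to\infty$. Consequently $\rho_c\ge e^h-1$, and $\rho_c=0$ if and only if $G$ is Liouville.
\end{theo}
\begin{proof}
Choose $h'$ with $\log(1+\rho)<h'<h$, and let $Y$ be the trajectory of $b$. This agent cannot be informed before time $t_0=d(x,y)/2$. Let $A$ be the event that $p_t(y,Y_t)\le e^{-h't}$ for all $t\ge t_0$. By~\eqref{eq:shannon} and transitivity, $\Pr(A)\to1$ as $t_0\to\infty$.

If $b$ is first informed at time $t$, then the rumor is at $Y_t$ at time $t$ in the system without $b$, which is independent of $Y$. By Lemma~\ref{le:chains}, the probability that this happens together with $A$ is at most
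\[
\sum_{z:\ p_t(y,z)\le e^{-h't}}p_t(y,z)\,(1+\rho)^t\,p_t(x,z)\le\bigl((1+\rho)e^{-h'}\bigr)^t .
\]
The sum of this bound over $t\ge t_0$ tends to zero, so $q(x,y)\to1$. The remaining claims follow from Lemma~\ref{le:critical} and Theorem~\ref{th:infupper}.
\end{proof}

For example, gossiping completes at every density on all transitive graphs of subexponential growth, and on the lamplighter groups over $\mathbb Z$ and $\mathbb Z^2$. The lamplighter group over $\mathbb Z^3$ is amenable but not Liouville~\cite{KV}, so it has $0<\rho_c<\infty$. Below this density any two agents are linked by a chain of meetings~\cite{HMQS}, yet two distant agents are unlikely ever to learn each other's rumor.

\end{document}
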